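\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd,bm,bbm}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}

\newcommand{\FF}{{\bm F}}
\newcommand{\GG}{{\bm G}}
\newcommand{\HH}{{\bm H}}
\newcommand{\VV}{{\bm V}}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\DM}{\mathcal{DM}^{\mathrm{ext}}}
\newcommand{\Ae}{\textup{\AE}}
\newcommand{\N}{\mathrm N}
\newcommand{\bd}{\widehat\partial}
\newcommand{\one}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\dd}{\mathrm d}
\newcommand{\rmb}{\mathrm b}
\newcommand{\rmc}{\mathrm c}
\newcommand{\LL}{\mathrm L}
\newcommand{\CC}{\mathrm C}
\newcommand{\WW}{\mathrm W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
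\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Normal traces on arbitrary open sets]{Normal traces and extensions of divergence-measure fields on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence-measure fields, normal trace, Arens--Eells space, extension domain, harmonic measure}
\subjclass[2020]{35R06, 49Q15, 46B03}

\begin{abstract}
For every open set $U\subset\R^n$ we identify the normal trace space of extended divergence-measure fields, isometrically, as the Arens--Eells space of the accessible boundary for a suitable length metric. For every Borel set $E$ we give a necessary and sufficient condition for the trace to map onto $\Ae(\partial E)$. We characterise the open sets from which divergence-measure fields or divergence-free fields can be extended, both for measures and in $\LL^1$, and show that the extension can then always be chosen linear. Finally, the trace has a linear right inverse precisely when the trace space is isomorphic to $\ell^1$ or finite-dimensional. For a planar Jordan domain this happens if and only if its cone points have zero length.
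\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, and let $\DM(\Omega)$ be the space of finite $\R^n$-valued measures on $\Omega$ whose divergence is a finite measure. The \emph{normal trace} of $\FF\in\DM(\Omega)$ on the boundary of a Borel set $E\subset\Omega$ is the distribution which makes the Gauss--Green formula true:
\begin{equation}\label{eq:trace}
 \langle\N_E(\FF),\phi\rangle=-\int_E\nabla\phi\cdot\dd\FF-\int_E\phi\,\dd(\dv\FF),\qquad\phi\in\CC^1_\rmc(\R^n).
\end{equation}
Its study goes back to \textsc{Anzellotti} \cite{Anz83} for bounded fields and to \textsc{Chen \& Frid} \cite{CF03} for measures. We ask which distributions occur in \eqref{eq:trace}.

\textsc{\v Silhav\'y} \cite{Sil09} showed that the trace on an open set acts on Lipschitz functions on the boundary, and need not be a measure. \textsc{Irving} \cite[Thms.\,1.1, 3.6]{Irv25} proved that for every Borel set $E\subset\Omega$,
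\begin{equation}\label{eq:irving}
 \N_E\colon\DM(\Omega)\to\Ae(\partial E)\quad\text{is a bounded linear operator,}
\end{equation}
where the Arens--Eells space $\Ae(\partial E)$ is the predual of $\Lip_\rmb(\partial E)$. He also proved \cite[Thm.\,1.4]{Irv25} that $\N_U\colon\DM(U)\to\Ae(\partial U)$ is onto when $U$ is open and \emph{locally uniformly quasiconvex}, meaning that nearby points of $\overline U$ are joined through $U$ by curves of length comparable to their distance. From this he obtained extension operators $\DM(U)\to\DM(\R^n)$ when $\overline U^\rmc$ is locally uniformly quasiconvex and $\partial U=\partial\overline U^\rmc$. Neither these operators nor his right inverse of the trace are claimed to be linear. On bounded Lipschitz domains, \textsc{Irving \& Sharif} \cite{IS26} have since constructed fields with a prescribed measure as trace and additional bounds near the boundary. On the same class of domains, \textsc{Gmeineder \& Schiffer} \cite{GS24} have linear extensions of divergence-free $\LL^1$-fields.

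In this paper we determine the trace space with no assumption on the open set. We also replace the sufficient conditions above by necessary and sufficient ones, and decide when the operators can be linear.

\subsection{Main results}

Our statements use the following distance.

\begin{defn}
A rectifiable curve $\gamma$ lies \emph{essentially in} a Borel set $A\subset\R^n$ if $\mathcal H^1(\gamma\setminus A)=0$. For $x,y\in\R^n$ we let $d_A(x,y)\in[0,\infty]$ be the infimum of the lengths of such curves from $x$ to $y$, constant curves being allowed. For $U$ open, the \emph{accessible boundary} is
\[
 \bd U=\{p\in\partial U: d_U(p,U)<\infty\}.
\]
\end{defn}

These curves may cross $\partial U$, so $d_U$ can be much smaller than the usual inner distance of $U$. Throughout, $U$ is an open set with $\varnothing\ne U\ne\R^n$.

\begin{thm}\label{thm:space}
For every such $U$, the natural map $\Ae(\bd U,d_U)\to\Ae(\partial U)$ is injective, and its image is $\N_U(\DM(U))$. Under this identification,
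\begin{equation}\label{eq:isometry}
 \|m\|_{\Ae(\bd U,d_U)}=\inf\big\{|\FF|(U)+|\dv\FF|(U):\ \FF\in\DM(U),\ \N_U(\FF)=m\big\}.
\end{equation}
The infimum is unchanged if we admit only smooth integrable fields, or only fields whose divergence is concentrated on a certain discrete set $\Lambda\subset U$ independent of $m$.
\end{thm}

Surjectivity onto the Euclidean space $\Ae(\partial E)$ can be decided in the full generality of \eqref{eq:irving}.

\begin{thm}\label{thm:onto}
Let $\Omega\subset\R^n$ be open and $E\subset\Omega$ be Borel. Then $\N_E\colon\DM(\Omega)\to\Ae(\partial E)$ is surjective if and only if there are $C,\delta>0$ such that
\begin{equation}\label{eq:criterion}
 d_E(p,q)+d_{\Omega\setminus E}\big(p,\{q\}\cup\Omega^\rmc\big)\le C|p-q|\quad\text{for all $p,q\in\partial E$ with $|p-q|<\delta$.}
\end{equation}
\end{thm}

For $E=\Omega=U$ the second term vanishes, and the condition is $d_U(p,q)\le C|p-q|$ for nearby \emph{boundary} points. For $\Omega=\R^n$ it is the same bound for both $d_E$ and $d_{E^\rmc}$.

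We turn to extensions. Write $\mathcal{DM}^1$ for the fields in $\DM$ with an $\LL^1$ density, and $\mathcal M_{\dv}$, $\LL^1_{\dv}$ for the divergence-free fields in $\DM$, $\mathcal{DM}^1$.

\begin{defn}
Let $\lambda\ge1$ and $0<\delta\le\infty$. A closed set $K\subset\R^n$ is \emph{$(\lambda,\delta)$-quasiconvex} if $d_K(p,q)\le\lambda|p-q|$ for all $p,q\in K$ with $|p-q|<\delta$. It is \emph{thickly} $(\lambda,\delta)$-quasiconvex if $d_{K\setminus Z}(p,q)\le\lambda|p-q|$ for all such $p,q$ and every Lebesgue-null Borel set $Z$.
\end{defn}

\begin{thm}\label{thm:ext}
Let $X$ be one of the four spaces below. The following are equivalent.
\begin{enumerate}
\item Every field in $X(U)$ is the restriction of a field in $X(\R^n)$.
\item There is a bounded \emph{linear} extension operator $X(U)\to X(\R^n)$.
\item For some $\lambda\geq1$, the set $\R^n\setminus U$ is
\[
\begin{array}{ll}
 \text{$(\lambda,\delta)$-quasiconvex for some $\delta>0$,}&\text{if }X=\DM;\\
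 \text{$(\lambda,\infty)$-quasiconvex,}&\text{if }X=\mathcal M_{\dv};\\
 \text{thickly $(\lambda,\delta)$-quasiconvex for some $\delta>0$,}&\text{if }X=\mathcal{DM}^1;\\
 \text{thickly $(\lambda,\infty)$-quasiconvex,}&\text{if }X=\LL^1_{\dv}.
\end{array}
\]
\end{enumerate}
\end{thm}

For right inverses of the trace, by contrast, linearity is a real restriction. Call $p\in\partial U$ a \emph{cone point} if it is the vertex of an open truncated cone contained in $U$.

\begin{thm}\label{thm:linear}
Consider the surjection $\N_U\colon\DM(U)\to\Ae(\bd U,d_U)$.
\begin{enumerate}
\item It has a bounded linear right inverse if and only if $\Ae(\bd U,d_U)$ is finite-dimensional or isomorphic to $\ell^1$.
\item It has none if the cone points of $U$ have positive $\mathcal H^{n-1}$-measure. In particular it has none on a Lipschitz domain.
\item If $U\subset\R^2$ is a bounded Jordan domain, it has one if and only if the cone points of $U$ have zero $\mathcal H^1$-measure.
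\end{enumerate}
\end{thm}

By classical results (see \cite[Ch.\,6]{Pom92}), the condition in (c) says that harmonic measure is singular with respect to $\mathcal H^1$.

Several earlier ideas enter these results. The construction of fields by summing curves is that of \cite{Irv25}. Arens--Eells spaces of domains were represented as quotients of $\LL^1$-fields by \textsc{C\'uth, Kalenda \& Kaplick\'y} \cite{CKK17} and \textsc{Flores} \cite{Flo24}. \textsc{Bate, Caputo, Tak\'a\v c, Valentine \& Wald} \cite{BCTVW25} proved that boundaries of metric $1$-currents in a complete separable space fill its homogeneous Arens--Eells space exactly when the space is quasiconvex; see also \cite{AB25}. Our necessity proofs use a similar mechanism. Curves avoiding null sets appear in the study of the $\infty$-Poincar\'e inequality \cite{DJS16}.

On simply connected planar domains, divergence-free fields are rotated gradients. Theorem~\ref{thm:ext} is therefore a counterpart, in all dimensions, of the characterisations of planar $\mathrm{BV}$- and $\WW^{1,1}$-extension domains in \cite{KMS10,KRZ25}. Theorem~\ref{thm:linear}(b) is an analogue of \textsc{Peetre}'s theorem \cite{Pee79} on $\WW^{1,1}$-traces, and we take from \textsc{Kazaniecki \& Wojciechowski} \cite{KW19} the idea of proving it by factoring through $\ell^1$. Precedents for (c) are the linear right inverses of the $\WW^{1,1}$-trace on regular fractal domains in \cite{Mal17,KW19}, and the description of the Arens--Eells spaces of quasiarcs in \cite{FG23}.

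\textbf{Organisation}: After the preliminaries in \S\ref{sec:prelim}, we expand the trace in a series of dipoles with linear coefficients and prove Theorem~\ref{thm:space} in \S\ref{sec:space}. Theorems~\ref{thm:onto} and \ref{thm:ext} are proved in \S\ref{sec:onto}, and Theorem~\ref{thm:linear} in \S\ref{sec:linear}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation}: We put $\rho(x)=\dist(x,\partial U)$ for $x\in U$. If $\mu$ is a measure on $\Omega$ and $E\subset\Omega$, then $\one_E\mu$ is regarded as a measure on $\R^n$. Thus \eqref{eq:trace} reads
\begin{equation}\label{eq:dist}
 \N_E(\FF)=\dv(\one_E\FF)-\one_E\dv\FF\quad\text{in }\mathcal D'(\R^n).
\end{equation}
Rectifiable curves are parametrised as Lipschitz maps on $[0,1]$. We write $\ell(\gamma)$ for the length and $\ell(\gamma;B)=\int_0^1\one_B(\gamma)|\gamma'|\,\dd t$. By the area formula, $\gamma$ lies essentially in $A$ if and only if $\ell(\gamma;A^\rmc)=0$. In that case the measure $\cur\gamma=\gamma_\#(\gamma'\,\dd t)$ is concentrated on $A$. It has mass at most $\ell(\gamma)$, and $\dv\cur\gamma=\delta_{\gamma(0)}-\delta_{\gamma(1)}$.

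\subsection{Divergence-measure fields}

The space $\DM(U)$ is complete under $\|\FF\|=|\FF|(U)+|\dv\FF|(U)$. We norm $\WW^{1,\infty}(U)$ by $\max\{\|u\|_\infty,\|\nabla u\|_\infty\}$ and use continuous representatives. The product rule (\cite{Sil09}, see \cite[\S2.1]{Irv25}) states that for $u\in\WW^{1,\infty}(U)$ we have $u\FF\in\DM(U)$ and
\begin{equation}\label{eq:product}
 |\dv(u\FF)-u\dv\FF|\le\|\nabla u\|_\infty\,\one_{\spt u}|\FF|.
\end{equation}
If $u$ is also $\CC^1$, then $\dv(u\FF)-u\dv\FF=\nabla u\cdot\FF$. Hence
\[
 T_\FF(u):=-\dv(u\FF)(U)
\]
extends $\N_U(\FF)$ to $\WW^{1,\infty}(U)$, and
\begin{equation}\label{eq:Tbound}
 |T_\FF(u)|\le\|u\|_{\WW^{1,\infty}}\,(|\FF|+|\dv\FF|)(U\cap\spt u).
\end{equation}

The next lemma is a form of the locality of the trace from \cite{Sil09}.

\begin{lem}\label{lem:vanish}
If $u\in\WW^{1,\infty}(U)$ and $|u|\le C\rho$, then $T_\FF(u)=0$ for all $\FF\in\DM(U)$.
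\end{lem}

\begin{proof}
Let $\zeta$ be Lipschitz, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_k(x)=\zeta(k\rho(x))(1-\zeta(|x|/k))$. As $\chi_ku\FF$ has compact support in $U$, we have $T_\FF(\chi_ku)=0$. The functions $(1-\chi_k)u$ are bounded in $\WW^{1,\infty}(U)$, because $|u|\le C\rho$. They are supported in the sets $\{x\in U:\rho(x)\le2/k\text{ or }|x|\ge k\}$, which decrease to $\varnothing$. Now apply \eqref{eq:Tbound}.
\end{proof}

We also need a regularisation of de Rham type.

\begin{lem}\label{lem:smooth}
For $\eps>0$ there is a linear map $S\colon\DM(U)\to\mathcal{DM}^1(U)\cap\CC^\infty(U;\R^n)$ with
\[
 \|S\FF\|_{\LL^1}\le(1+\eps)|\FF|(U),\qquad\|\dv S\FF\|_{\LL^1}\le|\dv\FF|(U),\qquad\N_U(S\FF)=\N_U(\FF).
\]
\end{lem}

\begin{proof}
A small multiple $r\in\CC^\infty(U)$ of the regularised distance satisfies $0<r\le\rho/2$ and $|\nabla r|\le\eps$. With $\omega$ a standard mollifier in the unit ball, put $k(x,y)=r(x)^{-n}\omega((y-x)/r(x))$ and
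\[
 S\FF(y)=\int_Uk(x,y)\Big(\dd\FF(x)+\frac{y-x}{r(x)}\,\nabla r(x)\cdot\dd\FF(x)\Big).
\]
On $\{k\ne0\}$, if one of $x,y$ stays in a compact subset of $U$ then so does the other. So $S\FF$ is smooth, and the first bound follows from Fubini's theorem. For $\phi\in\CC^1_\rmc(\R^n)$ let $\phi^*(x)=\int\phi(x+r(x)z)\omega(z)\,\dd z$. The chain rule gives $\int_U\nabla\phi\cdot S\FF\,\dd y=\int_U\nabla\phi^*\cdot\dd\FF$. Taking $\phi\in\CC^1_\rmc(U)$ we find $\dv S\FF(y)=\int_Uk(x,y)\,\dd(\dv\FF)(x)$, which gives the second bound. For general $\phi$ it follows that $T_{S\FF}(\phi)=T_\FF(\phi^*)$. This equals $T_\FF(\phi)$ by Lemma~\ref{lem:vanish}, since $|\phi^*-\phi|\le C\rho$.
\end{proof}

\subsection{Arens--Eells spaces}

Let $(Y,d)$ be a metric space, where $d$ may take the value $\infty$. We norm the bounded Lipschitz functions $\Lip_\rmb(Y,d)$ by $\max\{\|\phi\|_\infty,\Lip(\phi)\}$, and let $\Ae(Y,d)$ be the closed span of the Dirac masses in the dual. The Euclidean metric is omitted from the notation. This is the usual pointed Arens--Eells space of $\min\{d,2\}$, with a base point adjoined at distance $1$ from all of $Y$. We therefore have the following facts from \cite[Chs.\,1--3]{Wea18}.
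\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For $m\in\Ae(Y,d)$ and $\eps>0$ we can write $m=\sum_ka_k(\delta_{p_k}-\delta_{q_k})+\sum_kb_k\delta_{r_k}$, with $\sum_k|a_k|d(p_k,q_k)+\sum_k|b_k|\le\|m\|+\eps$.
\item\label{A2} If $g$ is a bounded Lipschitz map from $Y$ to a Banach space, then $\delta_p\mapsto g(p)$ extends to a bounded linear operator on $\Ae(Y,d)$.
\item\label{A3} Bounded Lipschitz functions on $Y'\subset Y$ extend to $Y$ with the same norm. Hence $\Ae(Y',d)\subset\Ae(Y,d)$ isometrically.
\end{enumerate}
For closed $Y\subset\R^n$, \ref{A1} and dominated convergence show that an element of $\Ae(Y)$ is determined by its action on $\CC_\rmc^\infty(\R^n)$. We identify it with this distribution.

\subsection{The Smirnov decomposition}

We use \cite[Thms.\,A, C]{Smi93} in the following form; see also \cite{PS12,PS13}. Let $e_t(\gamma)=\gamma(t)$.

\begin{thm}[Smirnov]\label{thm:smirnov}
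Let $\GG\in\DM(\R^N)$. There is a finite non-negative Borel measure $\eta=\eta_0+\eta_1$ on $\CC([0,1];\R^N)$, concentrated on Lipschitz curves, such that
\[
 \GG(B)=\int\cur\gamma(B)\,\dd\eta(\gamma),\qquad|\GG|(B)=\int\ell(\gamma;B)\,\dd\eta(\gamma)
\]
for all Borel sets $B$. Here $\eta_0,\eta_1\geq0$ satisfy $(e_0)_\#\eta_0=(e_1)_\#\eta_0$, $(e_0)_\#\eta_1=(\dv\GG)^+$ and $(e_1)_\#\eta_1=(\dv\GG)^-$.
\end{thm}

In particular, if $\GG$ is concentrated on a Borel set $A$, then $\eta$-a.e.\ curve lies essentially in $A$.

\section{The trace space of an open set}\label{sec:space}

\subsection{A linear expansion of the trace}

Equip $\widehat U=U\cup\bd U$ with $d_U$. This metric dominates the Euclidean one and agrees with it locally in $U$, so functions in $\Lip_\rmb(\widehat U,d_U)$ restrict to $\WW^{1,\infty}(U)$ without increase of norm. A non-constant curve lying essentially in $U$ is contained in $\widehat U$, and each of its points is a $d_U$-limit of points of $U$. Thus $U$ is dense in $\widehat U$, which is therefore separable. It is also complete, as one sees by concatenating countably many curves of summable length. By the Lusin--Souslin theorem \cite[Thm.\,15.1]{Kec95}, every $d_U$-continuous function on $\widehat U$, extended by zero, is a Borel function on $\R^n$.

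A Whitney covering provides a discrete set $\Lambda=\{x_i\}_i\subset U$ and a locally finite smooth partition of unity $(\psi_i)_i$ on $U$ with
\[
 \psi_i\ge0,\qquad\spt\psi_i\subset B(x_i,\rho(x_i)/2),\qquad\rho\sum_i|\nabla\psi_i|\le C(n).
\]
Let $p_i\in\partial U$ be a nearest point to $x_i$. The segment $[x_i,p_i)$ lies in $U$, so $p_i\in\bd U$ and
\begin{equation}\label{eq:near}
 d_U(x,p_i)\le\tfrac32\rho(x_i)\le3\rho(x)\quad\text{for }x\in\spt\psi_i.
\end{equation}

Let $\phi\in\Lip_\rmb(\bd U,d_U)$, and let $u\in\Lip_\rmb(\widehat U,d_U)$ be any extension. By \eqref{eq:near}, two extensions differ by at most $C\rho$ on $U$. By Lemma~\ref{lem:vanish}, \eqref{eq:Tbound} and \ref{A3}, the formula
\begin{equation}\label{eq:Nhat}
 \langle\widehat\N_U(\FF),\phi\rangle=T_\FF(u)
\end{equation}
therefore defines a functional on $\Lip_\rmb(\bd U,d_U)$ of norm at most $\|\FF\|$.

One admissible extension is Whitney's: put $W\phi=\sum_i\phi(p_i)\psi_i$ on $U$ and $W\phi=\phi$ on $\bd U$. Indeed, \eqref{eq:near} gives $|W\phi-u|\le3\Lip(u)\rho$, and shows that $\nabla W\phi=\sum_i(\phi(p_i)-u)\nabla\psi_i$ is bounded. So $W\phi-u$, extended by zero outside $U$, is Lipschitz for the Euclidean metric, and hence $W\phi\in\Lip_\rmb(\widehat U,d_U)$.

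\begin{prop}\label{prop:expand}
For $\FF\in\DM(U)$ put
\[
 a_{ij}(\FF)=\int_U\psi_j\nabla\psi_i\cdot\dd\FF,\qquad b_i(\FF)=\int_U\psi_i\,\dd(\dv\FF).
\]
Then, summing over the pairs with $\spt\psi_i\cap\spt\psi_j\ne\varnothing$ and $p_i\ne p_j$, we have
\begin{gather}
 \sum_{i,j}|a_{ij}(\FF)|\,d_U(p_i,p_j)\le C(n)|\FF|(U),\qquad\sum_i|b_i(\FF)|\le|\dv\FF|(U),\label{eq:coeff}\\
 \widehat\N_U(\FF)=\sum_{i,j}a_{ij}(\FF)(\delta_{p_j}-\delta_{p_i})-\sum_ib_i(\FF)\delta_{p_i}.\label{eq:expand}
\end{gather}
In particular $\widehat\N_U(\FF)\in\Ae(\bd U,d_U)$.
\end{prop}

\begin{proof}
By \eqref{eq:near}, $d_U(p_i,p_j)\le6\rho$ on $\spt\psi_i\cap\spt\psi_j$. Hence $\sum_{i,j}d_U(p_i,p_j)\psi_j|\nabla\psi_i|\le C(n)$, which gives \eqref{eq:coeff}. Since $\sum_j\psi_j=1$ and $\sum_i\nabla\psi_i=0$,
\[
 \nabla W\phi=\sum_{i,j}(\phi(p_i)-\phi(p_j))\psi_j\nabla\psi_i.
\]
Taking $u=W\phi$ in \eqref{eq:Nhat} and integrating term by term gives \eqref{eq:expand}.
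\end{proof}

\subsection{Identification of the trace space}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\iota\colon\Ae(\bd U,d_U)\to\Ae(\partial U)$ be the contraction with $\iota\delta_p=\delta_p$. By \eqref{eq:Nhat}, $\iota\widehat\N_U=\N_U$.

\emph{Step 1} (Curves). Let $\gamma$ be a non-constant curve lying essentially in $U$, and let $u=W\phi$. Then $u\circ\gamma$ is Lipschitz and $|(u\circ\gamma)'|\le\Lip(u)|\gamma'|$ a.e. So $(u\circ\gamma)'=0$ a.e.\ on $\gamma^{-1}(U^\rmc)$. Since $u$ is smooth in $U$, this gives
\begin{equation}\label{eq:ftc}
 \int_U\nabla u\cdot\dd\cur\gamma=u(\gamma(1))-u(\gamma(0)).
\end{equation}
Consequently $\widehat\N_U(\cur\gamma)=\one_{\partial U}(\delta_{\gamma(0)}-\delta_{\gamma(1)})$.

\emph{Step 2} ($\widehat\N_U$ is a quotient map). Let $m\in\Ae(\bd U,d_U)$ and $\eps>0$, and expand $m$ as in \ref{A1}. Choose curves $\alpha_k$ from $p_k$ to $q_k$, essentially in $U$, of length at most $(1+\eps)d_U(p_k,q_k)$. Each $r_k$ is a $d_U$-limit of points $x\in U$, and each such $x$ is within $d_U$-distance $\rho(x)\le d_U(x,r_k)$ of $\Lambda$. So there are curves $\beta_k$ from $r_k$ to $\Lambda$, essentially in $U$, of length at most $\eps$. The series
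\[
 \FF=\sum_ka_k\cur{\alpha_k}+\sum_kb_k\cur{\beta_k}
\]
converges absolutely in $\DM(U)$. Its divergence is concentrated on $\Lambda$, and $\|\FF\|\le(1+\eps)(\|m\|+\eps)$. By Step 1, $\widehat\N_U(\FF)=m$.

\emph{Step 3} ($\iota$ is injective). Suppose $\iota m=0$, and write $m=\widehat\N_U(\FF)$. Then $\N_U(\FF)=0$, so by \eqref{eq:dist} the field $\one_U\FF$ belongs to $\DM(\R^n)$ and has divergence $\one_U\dv\FF$. Let $\eta$ be given by Theorem~\ref{thm:smirnov} for this field. Then $\eta$-a.e.\ curve lies essentially in $U$, and $(e_0)_\#\eta-(e_1)_\#\eta=\one_U\dv\FF$. For $\phi\in\Lip_\rmb(\bd U,d_U)$, the function $u=W\phi$, extended by zero, is bounded and Borel. By \eqref{eq:ftc},
\[
 \int_U\nabla u\cdot\dd\FF=\int\big(u(\gamma(1))-u(\gamma(0))\big)\,\dd\eta(\gamma)=-\int_Uu\,\dd(\dv\FF).
\]
This says that $\langle m,\phi\rangle=T_\FF(u)=0$, so $m=0$.

We may now identify $\widehat\N_U$ with $\N_U$. Step 2 and the bound $\|\widehat\N_U(\FF)\|\le\|\FF\|$ give \eqref{eq:isometry} and the statement about $\Lambda$. The statement about smooth fields follows from Lemma~\ref{lem:smooth}.
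\end{proof}

\section{Surjectivity and extension}\label{sec:onto}

\subsection{Surjectivity on Borel sets}

The necessity of all our conditions comes from the next lemma, which extracts a curve from a field. Closing up a current in an extra dimension, as in its proof, is a device also used in \cite{Smi93,BCTVW25}.

\begin{lem}\label{lem:curve}
Let $\GG\in\DM(\Omega)$ be concentrated on a Borel set $A\subset\Omega$. Let $p\in\Omega$ and $q\in\R^n\setminus\{p\}$, and suppose that $\dv\GG=\delta_p-\one_\Omega\delta_q+\mu$ in $\Omega$, with $|\mu|(\Omega)\le\frac14$. Then
\[
 d_A(p,\{q\}\cup\Omega^\rmc)\le2|\GG|(\Omega).
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:expand} we have $\N_\Omega(\GG)=\sum_kc_k(\delta_{y_k}-\delta_{z_k})+\beta$, where $y_k,z_k\in\partial\Omega$, $\sum_k|c_k||y_k-z_k|<\infty$, and $\beta$ is a finite measure on $\partial\Omega$. If $\Omega=\R^n$, all these terms are absent. Identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$. Let $\tau_k$ be the path made of two segments which runs from $y_k$ to $z_k$ through $\frac12(y_k+z_k,|y_k-z_k|)$. It lies in the closed set $\Sigma=\{(x,t):t\ge\dist(x,\Omega^\rmc)\}$, which is disjoint from $\Omega$. By \eqref{eq:dist}, the field
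\[
 \HH=\one_\Omega\GG-\sum_kc_k\cur{\tau_k}
\]
belongs to $\DM(\R^{n+1})$, with $\dv\HH=\delta_p-\one_\Omega\delta_q+\mu+\beta$. It is concentrated on $A\cup\Sigma$.

Apply Theorem~\ref{thm:smirnov} to $\HH$. The curves starting at $p$ have $\eta_1$-measure at least $\frac34$, and those ending outside $\{q\}\cup\partial\Omega$ have $\eta_1$-measure at most $\frac14$. So the curves from $p$ to $\{q\}\cup\partial\Omega$ have measure at least $\frac12$. As $\int\ell(\gamma;\Omega)\,\dd\eta=|\GG|(\Omega)$, one of them lies essentially in $A\cup\Sigma$ and has $\ell(\gamma;\Omega)\le2|\GG|(\Omega)$. This curve is contained in the closed set $\Omega\cup\Sigma=\R^n\cup\Sigma$. Stop it when it first meets $\Sigma$, if it does. Until then it stays in $\Omega$, so the stopped curve ends in $\{q\}\cup\partial\Omega$, lies essentially in $A$, and has length at most $\ell(\gamma;\Omega)$.
\end{proof}

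\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Suppose that $\N_E$ is onto. By \eqref{eq:irving} and the open mapping theorem, there is $M$ such that for distinct $p,q\in\partial E$ we can solve $\N_E(\FF)=\delta_p-\delta_q$ with $\|\FF\|\le M|p-q|$. By \eqref{eq:dist},
\begin{alignat*}{2}
 \dv(\one_E\FF)&=\delta_p-\delta_q+\one_E\dv\FF&&\quad\text{in }\R^n,\\
 \dv(-\one_{\Omega\setminus E}\FF)&=\one_\Omega(\delta_p-\delta_q)-\one_{\Omega\setminus E}\dv\FF&&\quad\text{in }\Omega.
\end{alignat*}
Let $|p-q|<1/(4M)$. Lemma~\ref{lem:curve}, applied in $\R^n$ to the first field, bounds the first term of \eqref{eq:criterion} by $2M|p-q|$. The second term vanishes if $p\notin\Omega$. Otherwise the lemma, applied in $\Omega$ to the second field, gives the same bound for it.

Conversely, assume \eqref{eq:criterion}. Let $p,q\in\partial E$ with $0<|p-q|<\delta$. Choose a curve $\alpha$ from $p$ to $q$ essentially in $E$. Choose also curves $\beta_p$ from $p$ to $\{q\}\cup\Omega^\rmc$ and $\beta_q$ from $q$ to $\{p\}\cup\Omega^\rmc$, essentially in $\Omega\setminus E$. All three can be taken of length at most $2C|p-q|$. Put $\GG=\cur{\beta_p}$ if $\beta_p$ ends at $q$. Failing this, put $\GG=-\cur{\beta_q}$ if $\beta_q$ ends at $p$, and $\GG=\cur{\beta_p}-\cur{\beta_q}$ otherwise. Then $\FF=\cur\alpha-\GG$ is divergence-free in $\Omega$ and $\one_E\FF=\cur\alpha$. So $\N_E(\FF)=\delta_p-\delta_q$ and $\|\FF\|\le6C|p-q|$.

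Next let $p\in\partial E$. Put $A=E$ if $p\notin E$, and $A=\Omega\setminus E$ if $p\in E$. There is a non-constant curve $\gamma$ which starts at $p$ and lies essentially in $A$. If $p$ is not isolated in $\partial E$, this follows from \eqref{eq:criterion}. If it is isolated, a small punctured ball about $p$ is connected and misses $\partial E$, and so must lie in $A$. Shorten $\gamma$ so that it ends in $A$ and $\ell(\gamma)\le1$. By \eqref{eq:dist}, $\N_E(\cur\gamma)$ equals $\delta_p$ if $p\notin E$ and $-\delta_p$ if $p\in E$. Also $\|\cur\gamma\|\le3$.

Thus every $\delta_p$ has a preimage of norm at most $3$, and every $\delta_p-\delta_q$ has one of norm at most $6\max\{C,\delta^{-1}\}|p-q|$. Surjectivity follows from \ref{A1} by summing these fields.
\end{proof}

\begin{eg}
In a disc slit along a radius, $d_U$ is the Euclidean distance on $\overline U$. So the trace space is $\Ae(\partial U)$, although $U$ is not locally uniformly quasiconvex. For the inward cusp $U=B(0,2)\setminus\{0\le x_1\le1,\ |x_2|\le x_1^2\}\subset\R^2$, the points $(t,\pm t^2)$ have $d_U$-distance at least $2t$ for small $t$. Here the trace space is strictly smaller than $\Ae(\partial U)$.
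\end{eg}

\subsection{Extension domains}

Since the coefficients in \eqref{eq:expand} are linear in $\FF$, it suffices to extend each dipole once.

\begin{lem}\label{lem:dipole}
Let $K$ be closed and $(\lambda,\delta)$-quasiconvex, where $0<\delta\le\infty$. For $p,q\in K$ there is $\GG_{p,q}\in\DM(\R^n)$, concentrated on $K$, with
\[
 |\GG_{p,q}|(\R^n)\le2\lambda|p-q|,\qquad|\dv\GG_{p,q}-\delta_p+\delta_q|(\R^n)\le\frac{4\lambda}{\delta}|p-q|.
\]
If $K$ is thickly $(\lambda,\delta)$-quasiconvex, we can take $\GG_{p,q}\in\LL^1$.
\end{lem}

\begin{proof}
In the first case, take the field of a short curve if $|p-q|<\delta$, and $0$ otherwise.

In the thick case we argue by duality. Let $\mathcal F(K)$ be the closed span of the dipoles $\delta_x-\delta_y$ in the dual of $\Lip(K)/\R$. This space is separable and its dual is $\Lip(K)/\R$ \cite[Ch.\,3]{Wea18}. For $\GG\in\LL^1(K;\R^n)$ put $\langle\dv\GG,\phi\rangle=-\int_K\nabla\phi\cdot\GG\,\dd x$. Here $\phi$ is extended to a Lipschitz function on $\R^n$, and $\nabla\phi$ is a.e.\ on $K$ independent of the extension. If $\phi_k\to\phi$ pointwise on $K$ with bounded Lipschitz constants, then every subsequence of the McShane extensions has a further subsequence converging locally uniformly to an extension of $\phi$. So $\nabla\phi_k\to\nabla\phi$ weakly${}^*$ in $\LL^\infty(K)$. By the Krein--\v Smulian theorem, $\dv\GG\in\mathcal F(K)$.

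Let $P=\{(x,y)\in K^2:|x-y|\ge\delta\}$, and define $\mathcal A\colon\LL^1(K;\R^n)\oplus_1\ell^1(P)\to\mathcal F(K)$ by
\[
 \mathcal A(\GG,c)=\dv\GG+\sum_{(x,y)\in P}c_{xy}\frac{\delta_x-\delta_y}{|x-y|}.
\]
Its adjoint satisfies
\[
 \|\mathcal A^*\phi\|=\max\Big\{\|\nabla\phi\|_{\LL^\infty(K)},\ \sup_{(x,y)\in P}\frac{|\phi(x)-\phi(y)|}{|x-y|}\Big\}.
\]
Choose a null Borel set $Z$ such that at every point of $K\setminus Z$ the function $\phi$ is differentiable, with $|\nabla\phi|\le\|\nabla\phi\|_{\LL^\infty(K)}$. Integrating along curves which lie essentially in $K\setminus Z$, we get $|\phi(x)-\phi(y)|\le\lambda\|\nabla\phi\|_{\LL^\infty(K)}|x-y|$ for $x,y\in K$ with $|x-y|<\delta$. Hence $\Lip(\phi|_K)\le\lambda\|\mathcal A^*\phi\|$. By \cite[Thm.\,4.13]{Rud91}, we can solve $\mathcal A(\GG,c)=\delta_p-\delta_q$ with $\|\GG\|_{\LL^1}+\|c\|_{\ell^1}\le2\lambda|p-q|$. The sum over $P$ is a measure of mass at most $2\|c\|_{\ell^1}/\delta$, so $\GG$ is the required field.
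\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Put $K=\R^n\setminus U$. Clearly (b) implies (a).

Assume (a). By the open mapping theorem, there is $M$ such that each $\FF\in X(U)$ has an extension of norm at most $M\|\FF\|$. Let $p,q\in K$ be distinct. Lemma~\ref{lem:smooth}, applied in $\R^n\setminus\{p,q\}$ to the segment from $p$ to $q$, gives $\VV\in\LL^1(\R^n;\R^n)$ with $\dv\VV=\delta_p-\delta_q$ and $\|\VV\|_{\LL^1}\le2|p-q|$. Its restriction to $U$ lies in $\LL^1_{\dv}(U)\subset X(U)$, so it has an extension $\widetilde\VV\in X(\R^n)$ of norm at most $2M|p-q|$. The field $\VV-\widetilde\VV$ is concentrated on $K$, and in the two $\LL^1$ cases on $K\setminus Z$ for every null set $Z$. Its divergence is $\delta_p-\delta_q-\dv\widetilde\VV$. Lemma~\ref{lem:curve} with $\Omega=\R^n$ now gives (c), with $\lambda=4(M+1)$ and $\delta=1/(8M)$. In the two divergence-free cases $\dv\widetilde\VV=0$, and it gives $\delta=\infty$.

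Assume (c). With the fields of Lemma~\ref{lem:dipole}, define the linear operator
\[
 \mathcal E\FF=\one_U\FF-\sum_{i,j}a_{ij}(\FF)\,\GG_{p_j,p_i}.
\]
Since $|p_i-p_j|\le d_U(p_i,p_j)$, the series converges in total variation by \eqref{eq:coeff}. It is concentrated on $K$, so $\mathcal E\FF$ extends $\FF$. By \eqref{eq:dist} and \eqref{eq:expand},
\[
 \dv\mathcal E\FF=\one_U\dv\FF-\sum_ib_i(\FF)\delta_{p_i}-\sum_{i,j}a_{ij}(\FF)\big(\dv\GG_{p_j,p_i}-\delta_{p_j}+\delta_{p_i}\big).
\]
Therefore
\[
 |\mathcal E\FF|(\R^n)\le C(n)\lambda|\FF|(U),\qquad|\dv\mathcal E\FF|(\R^n)\le2|\dv\FF|(U)+\frac{C(n)\lambda}{\delta}|\FF|(U).
\]
So $\mathcal E$ is bounded, and it preserves divergence-free fields when $\delta=\infty$. In the thick cases it also preserves absolute continuity. This proves (b).
\end{proof}

\begin{rem}
Suppose that $d_{\overline U^\rmc}(p,q)\le C|p-q|$ for all $p,q\in U^\rmc$ with $|p-q|<\delta$. Then $U^\rmc$ is thickly $(\lambda,\delta)$-quasiconvex for some $\lambda$: smooth the field of a short curve in $\overline U^\rmc\setminus\{p,q\}$ by Lemma~\ref{lem:smooth}, and apply Lemma~\ref{lem:curve}. This covers the hypotheses of \cite[Thm.\,1.5]{Irv25}, so the operator there can be chosen linear. If $\mathcal L^n(\partial U)=0$, the converse holds too, by taking $Z=\partial U$. For example, the slit disc is an extension domain for $\DM$ and $\mathcal M_{\dv}$, even though $\partial U\ne\partial\overline U^\rmc$, but it is not one for $\mathcal{DM}^1$.
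\end{rem}

\section{Linear right inverses}\label{sec:linear}

\subsection{General open sets}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\,(a), (b)]
By Proposition~\ref{prop:expand}, $\N_U$ factors through $\ell^1$ by way of the coefficients $a_{ij}(\FF)d_U(p_i,p_j)$ and $b_i(\FF)$. If it has a bounded linear right inverse, then the identity of $\Ae(\bd U,d_U)$ factors through $\ell^1$. This space is then isomorphic to a complemented subspace of $\ell^1$, and by \textsc{Pe\l czy\'nski}'s theorem \cite{Pel60} it is finite-dimensional or isomorphic to $\ell^1$. Conversely, in either of these cases we obtain a right inverse by choosing preimages of bounded norm for the basis vectors. This proves (a).

The set of cone points is a countable union of closed sets $\{p\in\partial U:p+V\subset U\}$, where $V=\{x:\theta|x|<x\cdot e,\ |x|<r\}$ with $|e|=1$, $0<\theta<1$ and $r>0$. Under the hypothesis of (b), one of these contains a compact set $K$ with $\mathcal H^{n-1}(K)>0$ and diameter as small as we wish. For $p,q\in K$ we have $\pm(p-q)\notin V$, so $|(p-q)\cdot e|\le\theta|p-q|$. Hence the projection onto $e^\perp$ is bi-Lipschitz on $K$. Also $p+V$ and $q+V$ meet within distance $C(\theta)|p-q|$ of $p$, so $d_U$ is comparable to the Euclidean metric on $K$.

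By Fubini's theorem in $e^\perp$, it follows that $(\bd U,d_U)$ contains a bi-Lipschitz copy of a compact set $A\subset\R$ of positive measure. The space $\Ae(A)$ contains a copy of $\LL^1(0,1)$ by \cite{God10}, and by \ref{A3} so does $\Ae(\bd U,d_U)$. Since $\LL^1(0,1)$ does not embed in $\ell^1$, (b) follows from (a).
\end{proof}

\subsection{The case of Jordan domains}

Let $U\subset\R^2$ be a bounded Jordan domain. Let $f\colon\DD\to U$ be a conformal map, extended to a homeomorphism of the closures. From now on, constants may depend on $f$. Arcs $I\subset\TT=\partial\DD$ are half-open, their length $|I|$ is normalised by $|\TT|=1$, and
\[
 B_I=\{t\zeta:\zeta\in I,\ 1-|I|\le t<1\},\qquad Q_I=\{z\in B_I:|z|<1-|I|/2\}.
\]
Besides Koebe's distortion theorems, we use three classical facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For dyadic arcs $I$, the mean of $\log|f'(t\zeta)|$ over $\zeta\in I$ has a limit $M_I$ as $t\to1$. These limits form a dyadic martingale, and $\big|M_I-\log|f'|\big|\le C$ on $Q_I$ \cite{Mak90}. In particular its increments are bounded by a constant $C_0\geq1$.
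\item\label{C2} At almost every $\zeta\in\TT$ where $\log|f'|$ is non-tangentially bounded, $f'$ has a finite non-zero angular limit, and $f(\zeta)$ is a cone point. On the cone points, harmonic measure and $\mathcal H^1$ have the same null sets (theorems of Plessner and McMillan, \cite[Ch.\,6]{Pom92}).
\item\label{C3} If $\beta$ is a path in $\DD$ and $\beta'$ is the hyperbolic segment with the same endpoints, then $\diam f(\beta')\le C\diam f(\beta)$ (Gehring--Hayman theorem, \cite[Ch.\,4]{Pom92}).
\end{enumerate}
Put $w_I=|I|e^{M_I}$. This is comparable to $\rho\circ f$ on $Q_I$, so $\sup_Iw_I<\infty$. For $a\in\TT$ and $0<r\le1$ let
\[
 s(a,r)=\sum\{w_I:I\text{ dyadic},\ a\in\overline I,\ |I|\le r\}.
\]
By \ref{C1}, $s(a,r)\le Cs(a,r/2)$.

\begin{lem}\label{lem:GH}
If a path $\beta$ in $\overline\DD$ joins $a\in\TT$ to a point at distance at least $r$ from $a$, then $\ell(f\circ\beta)\ge c\,s(a,r)$.
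\end{lem}

\begin{proof}
For each $j$ with $2^{-j}\le r$, choose a subpath $\beta_j$ which crosses the annulus $2^{-j-1}\le|z-a|\le2^{-j}$, in such a way that these subpaths do not overlap. For $t<1$ close to $1$, consider the middle third of the hyperbolic segment joining the endpoints of $t\beta_j$. Its diameter and its distance to $\TT$ are comparable to $2^{-j}$, and it lies within $C2^{-j}$ of $a$. By Koebe's theorem and \ref{C3}, $\diam f(t\beta_j)\ge cw_I$ whenever $a\in\overline I$ and $|I|=2^{-j}$. Let $t\to1$ and sum over $j$.
\end{proof}

In particular $s(a,1)<\infty$ if $f(a)\in\bd U$. Moreover, if an arc $L$ has endpoints $a,b$ and $0<|L|\le\frac12$, then
\begin{equation}\label{eq:GH}
 \sigma(L):=s(a,2|L|)+s(b,2|L|)\le Cd_U(f(a),f(b)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}\,(c)]
Necessity is part (b), so suppose that the cone points are $\mathcal H^1$-null. By \ref{A2}, it suffices to find a bounded Lipschitz map $p\mapsto\GG_p$ from $(\bd U,d_U)$ to $\DM(U)$ with $\N_U(\GG_p)=\delta_p$.

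\emph{Step 1} (Stopping times). By \ref{C1}, \ref{C2} and Koebe's theorem, $\sup_{I\ni\zeta}|M_I|=\infty$ for a.e.\ $\zeta\in\TT$. Put $\kappa=3C_0$. For a dyadic arc $I$, let $\mathcal S(I)$ consist of the maximal dyadic $J\subset I$ with $|M_J-M_I|\ge\kappa$. These arcs cover almost all of $I$, and they satisfy $|J|\le|I|/8$ and $|M_J-M_I|\le2\kappa$. The stopped martingale is bounded, so $\sum_{J\in\mathcal S(I)}|J|(M_J-M_I)=0$. Hence the arcs $J\in\mathcal S(I)$ with $M_J\ge M_I+\kappa$ have total length at least $|I|/3$. Fix a finite family $\mathcal S^+(I)$ of them with total length at least $|I|/4$.

Let $\mathcal T$ be the smallest family which contains $\TT$, and which contains $\mathcal S(I)$ whenever it contains $I$. For dyadic $J$, let $J^*$ be the smallest member of $\mathcal T$ containing $J$. Then $|M_J-M_{J^*}|<\kappa$.

For $I\in\mathcal T$ we define a probability measure $\nu_I$ on $I$ as follows. Divide unit mass among the arcs of $\mathcal S^+(I)$ in proportion to length, and repeat this in each of those arcs indefinitely. An arc $J$ of the $k$th generation receives mass at most $4^k|J|/|I|\le2^{-k}$, so $\nu_I$ has no atoms. We claim that
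\begin{equation}\label{eq:frostman}
 \sum_{I\in\mathcal T,\ I\supset J}w_I\,\nu_I(J)\le Cw_J\quad\text{for every dyadic arc }J.
\end{equation}
Indeed, let $I$ be the ancestor of $J^*$ lying $k\ge0$ generations above it in $\mathcal T$. Every member of $\mathcal S(J^*)$ which meets $J$ is contained in $J$, so $\nu_I(J)\le4^{k+1}|J|/|I|$. Also $\nu_I(J)=0$ unless each of the $k$ steps from $I$ to $J^*$ is taken in $\mathcal S^+$, and in that case $M_J\ge M_I+(k-1)\kappa$. Thus $w_I\nu_I(J)\le4^{k+1}e^{-(k-1)\kappa}w_J$. This is summable in $k$, because $e^\kappa>8$.

\emph{Step 2} (Cycles). The sets
\[
 R_I=B_I\setminus\bigcup_{J\in\mathcal S(I)}B_J=\bigcup_{J^*=I}Q_J,\qquad I\in\mathcal T,
\]
form a locally finite partition of $\DD$, and $|f'|\le Ce^{M_I}$ on $\overline{R_I}\cap\DD$. For $v\in\mathrm{BV}_{\mathrm{loc}}(\DD)$, let $\Phi(v)$ be the gradient of $v\circ f^{-1}$ in $U$ rotated by a right angle. We choose the rotation so that the indicator of a set gives its positively oriented boundary. Then $\dv\Phi(v)=0$ in $U$ and $|\Phi(v)|=f_\#(|f'||\mathrm Dv|)$.

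For any arcs $J,L$ we have $\Per(B_J\cap B_L)\le C\min\{|J|,|L|\}$. At most two members of $\mathcal S(I)$ meet $L$ without being contained in it. Summing, we get $\Per(R_I\cap B_L)\le C\min\{|I|,|L|\}$. This proves the first of the two statements
\begin{equation}\label{eq:cycle}
 |\Phi(\one_{R_I\cap B_L})|(U)\le Ce^{M_I}\min\{|I|,|L|\},\qquad\N_U(\Phi(\one_{R_I\cap B_L}))=0,
\end{equation}
in which we allow $L=\TT$, so that $B_L=\DD$. For the second, let $2^{-k}\le|I|$. The part of $R_I\cap B_L$ in $\{|z|\ge1-2^{-k}\}$ is the union of the sets $(R_I\cap B_J)\cap(B_L\cap B_J)$ with $|J|=2^{-k}$ and $J^*=I$. Each has perimeter at most $C|J|$. The total length of these arcs $J$ tends to $0$ as $k\to\infty$, since $\mathcal S(I)$ covers almost all of $I$. So $\Phi(\one_{R_I\cap B_L})$ is a norm limit of compactly supported divergence-free fields, and its trace vanishes.

\emph{Step 3} (A Lipschitz family of fields). For an arc $L$ put
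\[
 v_L=\sum_{I\in\mathcal T}\nu_I(L)\one_{R_I}.
\]
This is additive in $L$, and $v_\TT=1$. We claim that if $L=[a,b)$ and $f(a),f(b)\in\bd U$, then
\begin{equation}\label{eq:lip}
 |\Phi(v_L)|(U)\le Cd_U(f(a),f(b)),\qquad\N_U(\Phi(v_L))=\delta_{f(b)}-\delta_{f(a)}.
\end{equation}
As $\Phi(v_{\TT\setminus L})=-\Phi(v_L)$, we may assume $0<|L|\le\frac12$. Write
\begin{equation}\label{eq:split}
 \Phi(v_L)=\Phi(\one_{B_L})+\sum_{I\in\mathcal T}\Big(\nu_I(L)\Phi(\one_{R_I})-\Phi(\one_{R_I\cap B_L})\Big).
\end{equation}
The first term is the field of the curve $f(\DD\cap\partial B_L)$, which runs from $f(b)$ to $f(a)$ and has length at most $C\sigma(L)$. The summand vanishes if $I\subset L$ or $I\cap L=\varnothing$, so only arcs with $a$ or $b$ in their closure contribute. By \eqref{eq:cycle} each summand has mass at most $Cw_I$. Hence those with $|I|<2|L|$ have total mass at most $C\sigma(L)$.

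For the longer arcs, consider the dyadic arcs $J$ which meet $L$ and satisfy $|L|\le|J|<2|L|$. There are at most two, and each has $w_J\le\sigma(L)$. By \eqref{eq:cycle} and \eqref{eq:frostman},
\[
 \sum_{|I|\ge2|L|}\nu_I(L)\,|\Phi(\one_{R_I})|(U)\le C\sum_J\sum_{I\supset J}w_I\nu_I(J)\le C\sigma(L).
\]
Finally, if $|I|\ge2|L|$ and $R_I$ meets $B_L\subset\bigcup_JB_J$, then $I=J^*$ for one of these $J$. In that case $\Phi(\one_{R_I\cap B_L})$ has mass at most $Ce^{M_I}|L|\le Cw_J$. Thus \eqref{eq:split} converges absolutely, with total mass at most $C\sigma(L)$. Now \eqref{eq:lip} follows from \eqref{eq:GH} and \eqref{eq:cycle}.

Fix $a_0\in\TT$ with $f(a_0)\in\bd U$, and a curve $\gamma_0$ from $f(a_0)$ to $f(0)$ lying essentially in $U$. For $p=f(a)\in\bd U$ put $\FF_p=\Phi(v_{[a_0,a)})+\cur{\gamma_0}$. By \eqref{eq:lip} and additivity,
\begin{equation}\label{eq:Fp}
 \N_U(\FF_p)=\delta_p,\qquad\dv\FF_p=-\delta_{f(0)},\qquad\|\FF_p-\FF_q\|\le Cd_U(p,q).
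\end{equation}
This finishes the proof if $d_U$ is bounded. In general we must truncate $\FF_p$.

\emph{Step 4} (Truncation). Let $h=d_U(\,\cdot\,,f(0))$, which is finite and $1$-Lipschitz on $\widehat U$. We claim that
\begin{equation}\label{eq:local}
 |\FF_p|(\{h\ge h(p)-2\})\le C\quad\text{for all }p=f(a)\in\bd U.
\end{equation}
Apply \eqref{eq:split} to the shorter arc $L$ between $a_0$ and $a$, and cut $\DD\cap\partial B_L$ into its pieces in the sets $\overline{Q_J}$. This gives $|\FF_p|\le|\cur{\gamma_0}|+\sum_J\mu_J$, where $J$ runs over the dyadic arcs with $a$ or $a_0$ in their closure, and $\mu_J$ is a measure of mass at most $Cw_J$. Every point of $R_I$ is joined to $Q_I$ by a radial segment in $R_I$. So $\mu_J$ is concentrated within $d_U$-distance $Cw_J\le C$ of a point $y_J\in f(Q_J)$. The arcs with $a_0\in\overline J$ contribute at most $Cs(a_0,1)$, which is finite and independent of $p$.

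Let $a\in\overline J$, and put $\Gamma_r=\{z\in\overline\DD:|z-a|=r\}$. The Cauchy--Schwarz inequality gives $\int_0^1\ell(f(\Gamma_r))^2\,\dd r/r\le\pi\mathcal L^2(U)$. So $\ell(f(\Gamma_r))\le C$ for some $r\in(|J|/4,|J|/2)$. Since $(1-r)a\in\Gamma_r$ is at bounded hyperbolic distance from $Q_J$, all of $f(\Gamma_r)$ lies within $d_U$-distance $C$ of $y_J$. Any curve from $f(0)$ to $p$ which lies essentially in $U$ meets $f(\Gamma_r)$. Splitting it there and applying Lemma~\ref{lem:GH} to the second part, we obtain
\[
 h(p)\ge h(y_J)+c\,s(a,|J|)-C.
\]
Consequently, if $\mu_J$ charges $\{h\ge h(p)-2\}$, then $s(a,|J|)\le C$. Applying this to the longest such $J$ shows that all these $\mu_J$ together have mass at most $C$. This proves \eqref{eq:local}.

Take $\theta\in\CC_\rmc^\infty((-1,1))$ with $\theta(0)=1$, and put $\chi_p=\theta(h-h(p))$ and $\GG_p=\chi_p\FF_p$. By \eqref{eq:product} and \eqref{eq:local}, $\|\GG_p\|\le C$. If $d_U(p,q)\le1$, then $\chi_p-\chi_q$ is supported in $\{h\ge h(p)-2\}$ and has $\WW^{1,\infty}$-norm at most $Cd_U(p,q)$. Hence, by \eqref{eq:product}, \eqref{eq:Fp} and \eqref{eq:local},
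\[
 \|\GG_p-\GG_q\|\le\|(\chi_p-\chi_q)\FF_p\|+\|\chi_q(\FF_p-\FF_q)\|\le Cd_U(p,q).
\]
For $d_U(p,q)>1$ the same estimate follows from boundedness. Finally, for $u\in\Lip_\rmb(\widehat U,d_U)$, Theorem~\ref{thm:space} and \eqref{eq:Nhat} give $T_{\GG_p}(u)=T_{\FF_p}(\chi_pu)=u(p)$. Thus $\N_U(\GG_p)=\delta_p$.
\end{proof}

\begin{eg}
The von Koch curve contains no bi-Lipschitz copy of a subset of $\R$ of positive measure. By the proof of (b), the cone points of the snowflake domain are $\mathcal H^1$-null. So this domain has a linear right inverse, while the disc has none.
\end{eg}

\begin{rem}
The criterion in (c) does not extend to all planar domains. Let $K\subset\R^2$ be a countable compact set containing a similar copy of every grid $\{1,\dots,k\}^2$, and let $U=\R^2\setminus K$. The cone points of $U$ are $\mathcal H^1$-null. However, its trace space is $\Ae(K)$, which does not embed in $\ell^1$ by a theorem of \textsc{Naor \& Schechtman} \cite{NS07}. We do not know a purely geometric form of the criterion in (a) that is valid for all open sets.
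\end{rem}

\begin{thebibliography}{BCTVW25}
\small
\bibitem[Anz83]{Anz83} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983).
\bibitem[AB25]{AB25} A. Arroyo-Rabasa and G. Bouchitt\'e, \emph{Structural properties of one-dimensional metric currents: SBV-representations, connectedness and the flat chain conjecture}, preprint, 2025.
\bibitem[BCTVW25]{BCTVW25} D. Bate, E. Caputo, J. Tak\'a\v c, P. Valentine and P. Wald, \emph{Structure of metric $1$-currents: approximation by normal currents and representation results}, arXiv:2508.08017.
\bibitem[CF03]{CF03} G.-Q. Chen and H. Frid, \emph{Extended divergence-measure fields and the Euler equations for gas dynamics}, Comm. Math. Phys. 236 (2003).
\bibitem[CKK17]{CKK17} M. C\'uth, O. F. K. Kalenda and P. Kaplick\'y, \emph{Isometric representation of Lipschitz-free spaces over convex domains in finite-dimensional spaces}, Mathematika 63 (2017).
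\bibitem[DJS16]{DJS16} E. Durand-Cartagena, J. A. Jaramillo and N. Shanmugalingam, \emph{Geometric characterizations of $p$-Poincar\'e inequalities in the metric setting}, Publ. Mat. 60 (2016).
\bibitem[Flo24]{Flo24} G. Flores, \emph{An isometric representation for the Lipschitz-free space of length spaces embedded in finite-dimensional spaces}, arXiv:2411.13538.
\bibitem[FG23]{FG23} D. Freeman and C. Gartland, \emph{Lipschitz functions on quasiconformal trees}, Fund. Math. 262 (2023).
\bibitem[GS24]{GS24} F. Gmeineder and S. Schiffer, \emph{Extensions of divergence-free fields in $\LL^1$-based function spaces}, arXiv:2408.04513.
\bibitem[God10]{God10} A. Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem[Irv25]{Irv25} C. Irving, \emph{On the normal trace space of extended divergence-measure fields}, arXiv:2503.09536.
\bibitem[IS26]{IS26} C. Irving and A. Sharif, \emph{Admissibility criteria for normal traces and Cauchy fluxes}, arXiv:2605.30937.
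\bibitem[KW19]{KW19} K. Kazaniecki and M. Wojciechowski, \emph{Trace operator on von Koch's snowflake}, arXiv:1903.01100.
\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[KMS10]{KMS10} P. Koskela, M. Miranda Jr. and N. Shanmugalingam, \emph{Geometric properties of planar BV-extension domains}, in: Around the Research of Vladimir Maz'ya I, Springer, 2010.
\bibitem[KRZ25]{KRZ25} P. Koskela, T. Rajala and Y. R.-Y. Zhang, \emph{Planar $W^{1,1}$-extension domains}, arXiv:2512.09167.
\bibitem[Mak90]{Mak90} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990).
\bibitem[Mal17]{Mal17} L. Mal\'y, \emph{Trace and extension theorems for Sobolev-type functions in metric spaces}, preprint, 2017.
\bibitem[NS07]{NS07} A. Naor and G. Schechtman, \emph{Planar earthmover is not in $L_1$}, SIAM J. Comput. 37 (2007).
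\bibitem[PS12]{PS12} E. Paolini and E. Stepanov, \emph{Decomposition of acyclic normal currents in a metric space}, J. Funct. Anal. 263 (2012).
\bibitem[PS13]{PS13} E. Paolini and E. Stepanov, \emph{Structure of metric cycles and normal one-dimensional currents}, J. Funct. Anal. 264 (2013).
\bibitem[Pee79]{Pee79} J. Peetre, \emph{A counterexample connected with Gagliardo's trace theorem}, Comment. Math., Special Issue 2 (1979).
\bibitem[Pe\l60]{Pel60} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).
\bibitem[Pom92]{Pom92} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[Rud91]{Rud91} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.
\bibitem[\v Sil09]{Sil09} M. \v Silhav\'y, \emph{The divergence theorem for divergence measure vectorfields on sets with fractal boundaries}, Math. Mech. Solids 14 (2009).
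\bibitem[Smi93]{Smi93} S. K. Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, Algebra i Analiz 5 (1993).
\bibitem[Wea18]{Wea18} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.
\end{thebibliography}

\end{document}
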